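\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{RH}{Riemann-Hilbert problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Exact and universal shielding of breather gases for the focusing\\[2pt] nonlinear Schr\"odinger equation with nonzero backgrounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.15in}
\noindent{\bf Abstract:}
A breather gas is a limit, as $N\to\infty$, of $N$-breather solutions of the focusing nonlinear Schr\"odinger (NLS) equation. For some special spectral domains and norming constants, the gas is known to coincide with a solution made of finitely many breathers. This effect is called \emph{shielding}. We determine all cases in which it occurs: a gas is an $n$-breather if and only if the Hankel matrix of moments of its spectral measure has rank $n$. We then prove that approximate shielding is universal. Every smooth solution of the NLS equation on a convex open subset of the $(x,t)$-plane, with no condition at infinity, is a limit of breather gases supported on any prescribed disk, ellipse, segment or other infinite compact set of admissible eigenvalues. The convergence is locally uniform with all derivatives. The same solution is a limit of $N$-breathers whose eigenvalues are fixed in advance and whose norming constants are at most $\omega_N/N$, where $\omega_N\to\infty$ arbitrarily slowly. This fails for bounded $\omega_N$. All results also hold for soliton gases on the zero background.

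\section{Introduction}

The elastic collision of solitary waves \cite{ZK} and its explanation by inverse scattering \cite{GGKM} gave rise to the theory of integrable wave equations. The focusing NLS equation was brought into this theory by Zakharov and Shabat \cite{ZS}. On a nonzero background its solitons become breathers, which are standard models of rogue waves in optics and hydrodynamics. Their inverse scattering theory is developed in \cite{BK,BM}.

Infinite ensembles of solitons were introduced by Zakharov \cite{Zak}, and the spectral theory of NLS soliton and breather gases is due to El and Tovbis \cite{ET}. Girotti {\it et al} \cite{GGJM} constructed individual gases by letting $N\to\infty$ in a Riemann-Hilbert (RH) problem with norming constants of size $1/N$. Later work treats random eigenvalues \cite{GGMN}, other scalings of the norming constants \cite{GMM1,GMM2}, asymptotics \cite{YGW} and elliptic backgrounds \cite{GJZZ}.

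Bertola, Grava and Orsatti \cite{BGO1,BGO2} discovered that a soliton gas filling a suitable quadrature domain equals a finite multi-soliton. Falqui, Grava and Puntini \cite{FGP} and Weng, Zhang, Malomed and Yan \cite{WZMY} obtained this shielding effect for breathers. In \cite{WZMY}, eigenvalues filling the domain $|(k-s_1)^m-s_2|<s_3$, with norming constants interpolated by $n(k^*-s_1^*)^{n-1}r_1(k)$, are shown to produce an $n$-breather when $m=n$, and a gas on an ellipse is reduced to a gas on a segment. These results give sufficient conditions for special data. They leave open exactly when shielding takes place, and which other solutions a gas on a given domain can imitate.

We answer both questions for the equation
\begin{equation}\label{nls}
iq_t+q_{xx}+2(|q|^2-q_0^2)q=0,\qquad q_0>0,
\end{equation}
which is the compatibility condition of the Lax pair
\begin{equation}\label{lax}
\begin{aligned}
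\Phi_x&=U\Phi, & U&=i\lambda\sigma_3+Q,\\
\Phi_t&=W\Phi, & W&=-2\lambda U+i\sigma_3(Q_x-Q^2-q_0^2),
\end{aligned}
\qquad Q=\begin{bmatrix}0&q\\-q^*&0\end{bmatrix}.
\end{equation}
Here $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices and $*$ denotes complex conjugation. Breathers tend to constants $q_\pm$ of modulus $q_0$ as $x\to\pm\infty$, and we fix the phase by $q_-=q_0$. Our main results are the following.
\begin{itemize}
\item \emph{Exact shielding} (Theorem \ref{thm1}). Two gases coincide if and only if their spectral measures have the same holomorphic moments. A gas is an $n$-breather if and only if the Hankel matrix of these moments has rank $n$. For the family of \cite{WZMY} with $0<|s_2|\ne s_3$, shielding occurs if and only if $m$ divides $n$.
\item \emph{Density of breathers} (Theorem \ref{thm2}). On a convex open subset of $\R^2$, the $C^\infty$ closure of the multi-breathers is the set of \emph{all} smooth solutions of \eqref{nls}.
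\item \emph{Universal shielding} (Theorem \ref{thm3}). Every such solution is a limit of gases on any one prescribed spectral domain. It is also a limit of $N$-breathers with prescribed eigenvalues, and $1/N$ is the exact threshold for the size of the norming constants.
\end{itemize}

Theorems \ref{thm2} and \ref{thm3} are nonlinear counterparts of Malgrange's theorem \cite{Mal} that exponential-polynomial solutions of a linear equation with constant coefficients are dense among its solutions on a convex set. Related results for the linear Schr\"odinger equation are in \cite{EP}. For integrable equations, the closest results we know concern special targets or initial data only. Marchenko \cite{Mar} studied the closure of reflectionless KdV potentials. Jenkins and Tovbis \cite{JT} approximated thermodynamic limits of finite-gap NLS solutions by multi-solitons. Quaschner and Steneker \cite{QS} matched jets of initial data by finite-gap solutions for KdV-type systems. We know of no earlier density theorem for arbitrary local solutions of the NLS equation. Our proof borrows the description of solutions by loops from \cite{SW,TU}, the entire background eigenfunction from \cite{BM}, and the use of base points depending on $\lambda$ from Fokas's method \cite{Fok}. The new step is a convex selection argument which attaches an approximate polynomial loop to any local solution.

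Section 2 fixes the notation and recalls the $N$-breather. Section 3 constructs the gas and proves the three theorems. Section 4 contains concluding comments.

\section{Preliminaries}

Eigenvalues are taken in the simply connected domain $D=\{k:\im k>0,\ |k|>q_0\}$. Put
\begin{equation}
\lambda=\frac12\Big(k-\frac{q_0^2}{k}\Big),\qquad \zeta=\frac12\Big(k+\frac{q_0^2}{k}\Big),\qquad
\vartheta=\zeta\,(x-2\lambda t),\qquad P=\I+\frac{iq_0}{k}\sigma_1 .
\end{equation}
The map $k\mapsto\lambda$ is conformal from $D$ onto $\C_+\setminus(0,iq_0]$, and $\im\zeta>0$ in $D$. For $|\lambda|>q_0$ we use the branch $k\sim2\lambda$. There $\zeta$ and $P$ are analytic in $\lambda$, and $\zeta=\lambda+q_0^2/(2\lambda)+O(\lambda^{-3})$.

Let $Q_0,U_0$ be the values of $Q,U$ at $q\equiv q_0$. Then $U_0P=i\zeta P\sigma_3$, and the background solution of \eqref{lax} is
\begin{equation}
\Phi_0=e^{(x-2\lambda t)U_0}=Pe^{i\vartheta\sigma_3}P^{-1}.
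\end{equation}
It is entire in $(x,t,\lambda)$, has determinant one, and is unitary for real $x,t,\lambda$.

For a matrix function put $A^\sharp(\lambda)=\sigma_2A(\lambda^*)^*\sigma_2$, and for a scalar function put $a^\sharp(\lambda)=a(\lambda^*)^*$. The same notation is used in the variable $k$. This operation preserves products and operator norms, and it fixes $U,W,P,\Phi_0$. We call $A$ \emph{symmetric} if $A^\sharp=A$. We write $E_{21}$ for the matrix whose only nonzero entry is a $1$ in position $(2,1)$.

Let $k_1,\dots,k_N\in D$ be distinct eigenvalues and $c_1,\dots,c_N\ne0$ norming constants. The $N$-breather is defined as follows \cite{BK}.

\begin{RH}\label{RH1}
Find a $2\times2$ matrix $M(x,t;k)$, rational in $k$, with these properties:
\begin{itemize}
\item Analyticity: $M$ has at most simple poles, located at $0$, $k_j$, $k_j^*$, $-q_0^2/k_j$, $-q_0^2/k_j^*$.
\item Symmetry: $M^\sharp=M$ and $M(k)=\frac{iq_0}{k}M(-q_0^2/k)\sigma_1$.
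\item Normalization: $M=\I+O(1/k)$ as $k\to\infty$.
\item Residues: $\operatorname{Res}_{k=k_j}M=\lim_{k\to k_j}M\,c_je^{-2i\vartheta(k_j)}E_{21}$.
\end{itemize}
\end{RH}

The symmetries supply the behavior at $k=0$ and the other residue conditions listed in \cite{WZMY}. The $N$-breather is $q_N=-i\lim_{k\to\infty}kM_{12}$.

Convergence in $C^\infty(\cO)$ means uniform convergence of all derivatives on compact subsets of $\cO$.

\section{Breather gas: the limits of $N$-breather solutions as $N\to\infty$}

Let $\cF$ be the space of functions $f$ that are analytic outside some compact subset of $D$ and vanish at $\infty$. Two such functions are identified if they agree near $\infty$. Given $f\in\cF$, choose a smooth Jordan curve $\Gamma\subset D$ such that $f$ is analytic on and outside $\Gamma$. Let $\gamma=\lambda(\Gamma)$, let $\gamma^*$ be its mirror image, and set
\begin{equation}
\cN=e^{-2i\vartheta}PE_{21}P^{-1}=\Phi_0PE_{21}P^{-1}\Phi_0^{-1},\qquad V=\I-f\cN .
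\end{equation}
The matrix $\cN$ is analytic and nowhere zero in $D$. Since $\cN^2=0$, we have $\det V=1$.

\begin{RH}\label{RH2}
Find a $2\times2$ matrix $Y(x,t;\lambda)$ with these properties:
\begin{itemize}
\item Analyticity: $Y$ is analytic off $\gamma\cup\gamma^*$, with continuous inner and outer boundary values $Y_+$ and $Y_-$.
\item Jump: $Y_+=Y_-V$ on $\gamma$, and $Y_+=Y_-V^\sharp$ on $\gamma^*$.
\item Normalization: $Y=\I+Y_1\lambda^{-1}+O(\lambda^{-2})$ as $\lambda\to\infty$.
\end{itemize}
\end{RH}

Define $q[f]=q_0-2i(Y_1)_{12}$. Enlarging $\Gamma$ does not change $Y$ near $\infty$, so $q[f]$ depends only on $f$. Solvability of problems of this type is known \cite{FGP,JT}. We include a proof because we also need the dependence on $f$.

\begin{prop}\label{p1}
For every $f\in\cF$ and $(x,t)\in\R^2$, RH problem \ref{RH2} has a unique solution. Moreover:
\begin{itemize}
\item[(i)] $q[f]$ is a real-analytic solution of \eqref{nls}, and $Y_x=UY-YU_0$.
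\item[(ii)] As $x\to-\infty$ with $t$ fixed, $Y\to\I$ off the contours and $q[f]\to q_0$.
\item[(iii)] Let $K\subset\R^2$ be compact and $s\ge0$. If $g\in\cF$ is analytic on and outside $\Gamma$ and is close enough to $f$ on $\Gamma$, then $\|q[g]-q[f]\|_{C^s(K)}\le C\max_\Gamma|g-f|$.
\item[(iv)] If $f=\sum_{j=1}^Nc_j/(k-k_j)$, then the exterior part of $Y$ continues to a rational function, $M=YP$ is the unique solution of RH problem \ref{RH1}, and $q[f]=q_N$.
\end{itemize}
\end{prop}

\begin{proof}
The problem is equivalent to the equation $u-C_-(u(V-\I))=\I$ in $L^2(\gamma\cup\gamma^*)$. Here $C_-$ is the outer boundary value of the Cauchy integral, and $V$ stands for $V^\sharp$ on $\gamma^*$. The operator is Fredholm because the jump is continuous and invertible \cite{Zhou}. Its index is zero, by the homotopy $\tau f$, $0\le\tau\le1$.

An element of its kernel gives a solution $Y$ of the jump conditions with $Y=O(1/\lambda)$. Since $V^\sharp(\lambda^*)=(V(\lambda)^\dagger)^{-1}$, the product $Y(\lambda)Y(\lambda^*)^\dagger$ has no jump on $\gamma$. It is therefore analytic in $\C_+$ and $O(\lambda^{-2})$, so $\int_\R YY^\dagger d\lambda=0$ and $Y\equiv0$. Thus the operator is invertible. Liouville's theorem gives $\det Y=1$, and uniqueness gives $Y^\sharp=Y$.

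The operator is entire in $(x,t)$ and affine in $(f,f^\sharp)$, and it remains invertible on a complex neighborhood of $K$. A Neumann series and Cauchy's estimates give analyticity and (iii). Since $\im\zeta>0$ on $\Gamma$, we have $V\to\I$ uniformly as $x\to-\infty$. This gives (ii).

The jumps of $Y\Phi_0$ do not depend on $(x,t)$, so its logarithmic derivatives in $x$ and $t$ are entire in $\lambda$. Expansion at $\infty$ shows that they equal $U=i\lambda\sigma_3+Q$, with $Q=Q_0-i[\sigma_3,Y_1]$, and $-2\lambda U+2\partial_xY_1$. By symmetry $Q$ has the form in \eqref{lax}, with $q=q[f]$. The off-diagonal part of $Y_1$ is $\frac i2\sigma_3(Q-Q_0)$. The diagonal part of the $\lambda^{-1}$ term of $Y_x=UY-YU_0$ shows that the diagonal part of $2\partial_xY_1$ is $-i\sigma_3(Q^2+q_0^2)$. Hence the second logarithmic derivative is $W$, and (i) follows.

In (iv), continue $Y$ inside the contours as $Y_+V^{-1}$ and $Y_+(V^\sharp)^{-1}$. Then $M=YP$ has both symmetries, because $P$ has them. Analyticity of $YV$ at $k_j$ is exactly the residue condition. Conversely, if $M$ solves RH problem \ref{RH1}, then $MP^{-1}$ is invariant under $k\mapsto-q_0^2/k$, hence rational in $\lambda$. It is regular at $\lambda=\pm iq_0$, since a pole there would be at least double in $k$, while the poles of $P^{-1}$ are simple. So $MP^{-1}$ yields the solution of RH problem \ref{RH2}. Finally, $-i\lim kM_{12}=q_0-2i(Y_1)_{12}$.
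\end{proof}

For a complex measure $\mu$ with compact support in $D$, put
\begin{equation}
f_\mu(k)=\int\frac{d\mu(w)}{k-w}=\sum_{a\ge0}\frac{\mu_a}{k^{a+1}},\qquad \mu_a=\int w^a\,d\mu(w),
\end{equation}
where the series converges for large $k$. We call $q[\mu]:=q[f_\mu]$ the \emph{breather gas} with spectral measure $\mu$.

\begin{prop}\label{p2}
Let the measures $\mu^{(N)}=\sum_jc_j\delta_{k_j}$ be supported in a fixed compact set $S\subset D$ and have bounded total variation. If $\mu^{(N)}\to\mu$ weakly, then $q_N\to q[\mu]$ in $C^\infty(\R^2)$.
\end{prop}

\begin{proof}
Let $\Gamma$ enclose $S$. The functions $w\mapsto(k-w)^{-1}$, $k\in\Gamma$, form a compact subset of $C(S)$. Hence $f_{\mu^{(N)}}\to f_\mu$ uniformly on $\Gamma$, and Proposition \ref{p1}(iii) applies.
\end{proof}

In particular, let the $k_j$ fill a domain $\Omega$ uniformly, and let $c_j=|\Omega|r(k_j)/(N\pi)$ with $r$ continuous, as in \cite{FGP,WZMY}. The limit is then $q[\mu]$ with $d\mu=\pi^{-1}r\,dA|_\Omega$, where $dA$ is area measure. No assumption on the limit of the phases of $q_+$ is needed.

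\subsection{Exact shielding}

We call $q[f]$ an \emph{$n$-breather} if $f\in\cF$ is rational of degree $n$. Multiple poles are allowed. By Proposition \ref{p1}(iii), they describe limits of ordinary $n$-breathers with merging eigenvalues.

\begin{theorem}\label{thm1}
\begin{itemize}
\item[(i)] Let $f,g\in\cF$. If $q[f]=q[g]$ on some $x$-interval at one time $t_0$, then $f=g$. Thus $q[\mu]=q[\tilde\mu]$ if and only if $\mu_a=\tilde\mu_a$ for all $a\ge0$.
\item[(ii)] The gas $q[\mu]$ is an $n$-breather if and only if the infinite Hankel matrix $(\mu_{a+b})_{a,b\ge0}$ has rank $n$. In that case $f_\mu$ is rational near $\infty$, and its poles and principal parts give the eigenvalues and norming constants.
\end{itemize}
\end{theorem}

\begin{proof}
By analyticity, $q[f]=q[g]$ for all $x$ at $t=t_0$. Use one curve $\Gamma$ for both functions, and let $Y,\tilde Y$ be the two solutions at $t=t_0$. Since $Y\Phi_0$ and $\tilde Y\Phi_0$ solve the same equation in $x$, the matrix $\Phi_0^{-1}\tilde Y^{-1}Y\Phi_0$ is independent of $x$. For real $\lambda$ it tends to $\I$ as $x\to-\infty$, by Proposition \ref{p1}(ii) and the unitarity of $\Phi_0$. Hence $Y=\tilde Y$ on $\R$, and so everywhere outside the contours. On $\gamma$ this gives
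\[
\tilde Y_+^{-1}Y_+=(\I+g\cN)(\I-f\cN)=\I-(f-g)\cN .
\]
The left side is analytic inside $\gamma$, and $\cN$ is analytic and nowhere zero there. So $f-g$ extends analytically inside $\Gamma$, and it vanishes by Liouville's theorem. This proves (i).

By (i), $q[\mu]$ is an $n$-breather exactly when $f_\mu$ agrees near $\infty$ with a rational function of degree $n$. The poles of that function necessarily lie inside $\Gamma$. Kronecker's theorem \cite{Gan} states that $\sum\mu_ak^{-a-1}$ represents a rational function of degree $n$ if and only if $(\mu_{a+b})$ has rank $n$. This proves (ii).
\end{proof}

A rigidity statement in the spirit of (i) for reflectionless KdV gases is discussed in \cite{Ryb}.

\subsection{Quadrature, elliptic and line domains}

Let $\Omega$ be a bounded open set whose closure lies in $D$. Assume that $\partial\Omega$ consists of finitely many disjoint smooth Jordan curves and that the exterior of $\Omega$ is connected. Consider the densities of \cite{WZMY},
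\begin{equation}\label{dens}
d\mu=\pi^{-1}n(k^*-s_1^*)^{n-1}r_1(k)\,dA|_\Omega ,
\end{equation}
with $r_1$ analytic and free of zeros near the closure of $\Omega$.

\begin{prop}\label{p3}
The gas \eqref{dens} is an $\ell$-breather if and only if $(k^*-s_1^*)^n$ extends from $\partial\Omega$ to a meromorphic function in $\Omega$ with exactly $\ell$ poles, counted with multiplicity. In particular:
\begin{itemize}
\item[(i)] For $n=1$, the gas is a single breather if and only if $\Omega$ is a disk. If $\Omega$ is a noncircular ellipse, the gas is not an $\ell$-breather for any $\ell$.
\item[(ii)] Let $\Omega=\{|(k-s_1)^m-s_2|<s_3\}$ with $0<|s_2|\ne s_3$. The gas is a finite breather if and only if $m$ divides $n$. It is then an $n$-breather with poles of order $n/m$ at the roots of $(k-s_1)^m=s_2$.
\end{itemize}
\end{prop}

\begin{proof}
Put $h=(k^*-s_1^*)^nr_1$. Outside $\Omega$, Green's formula gives $f_\mu(k)=\frac1{2\pi i}\oint_{\partial\Omega}\frac{h(w)\,dw}{k-w}$. If $h$ extends meromorphically, $f_\mu$ is the sum of the principal parts of the extension. Conversely, the Plemelj formula gives $h=f_\mu+h_1$ on $\partial\Omega$, with $h_1$ analytic in $\Omega$ and continuous up to the boundary. If $f_\mu$ is rational near $\infty$, it is rational in the whole exterior. It is also bounded there, so its poles lie in $\Omega$, and $h$ extends with the same poles. The criterion now follows from Theorem \ref{thm1}.

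(i) Suppose $k^*$ has an extension $h_0$ with a single simple pole $k_0$. Then $(k-k_0)(h_0-k_0^*)$ is analytic in $\Omega$ and equals $|k-k_0|^2$ on $\partial\Omega$. Being real on the boundary, it is constant on each component, so $\Omega$ is a disk centered at $k_0$. Conversely, on a circle $k^*=k_0^*+\mathrm{const}/(k-k_0)$. On an ellipse with foci $k_\pm$, the function $k^*$ is a linear function of $k$ plus a nonzero multiple of $\sqrt{(k-k_+)(k-k_-)}$. This root has no meromorphic extension to the interior.

(ii) On $\partial\Omega$ we have $(k^*-s_1^*)^m=g(k):=s_2^*+s_3^2/((k-s_1)^m-s_2)$, and $g$ has $m$ simple poles in $\Omega$. An extension $h_0$ must satisfy $h_0^m=g^n$, which forces $m\mid n$. If $m\mid n$, take $h_0=g^{n/m}$.
\end{proof}

\begin{remark}
For $n=1$ the criterion is the Schwarz function characterization of quadrature domains \cite{AS}. So quadrature domains are necessary, and not only sufficient, for shielding. The case $m=n$ of (ii) is the shielding result of \cite{WZMY}. A nonzero continuous density on a segment never gives a finite breather, because $f_\mu$ jumps across the segment.
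\end{remark}

\subsection{Arbitrary solutions as limits of breathers}

\begin{theorem}\label{thm2}
Let $\cO\subset\R^2$ be open and convex, and let $q\in C^\infty(\cO)$ be any solution of \eqref{nls}. Then $q$ is the limit in $C^\infty(\cO)$ of a sequence of multi-breathers with simple eigenvalues in $D$ and $q_-=q_0$.
\end{theorem}

Fix a compact convex set $K\subset\cO$. Let $\Phi$ be the solution of \eqref{lax} on $\cO$ that equals $\I$ at a fixed point $y_*\in\cO$. It is entire in $\lambda$ and symmetric, and $\det\Phi=1$.

The function $q$ has no scattering data, and we replace them as follows. We find a Laurent polynomial $G(\lambda)$ for which $\Phi G\Phi_0^{-1}$ is very close, on a large circle, to a function analytic outside the circle. The zeros of $\det G$ then provide the eigenvalues of a breather that is close to $q$ on $K$. We begin with the classical formal diagonalization of the Lax pair \cite{FT}.

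\begin{prop}\label{p4}
There is a symmetric formal series $\hat Y=\I+\sum_{j\ge1}\hat Y_j\lambda^{-j}$, with coefficients smooth on $\cO$, such that
\begin{equation}\label{formal}
\hat Y_x=U\hat Y-\hat YU_0,\qquad \hat Y_t=W\hat Y+2\lambda\hat YU_0 .
\end{equation}
Moreover, suppose that $q$ solves \eqref{nls} and that a series $\I+\sum Y_j\lambda^{-j}$ satisfies the first equation in \eqref{formal}. Then $\partial_x^a\partial_t^bq$ is a universal polynomial in the entries of $Y_1,\dots,Y_{a+2b+1}$.
\end{prop}

\begin{proof}
The equation $i\lambda[\sigma_3,F']=F'_x-Q+F'QF'$ determines recursively a unique off-diagonal series $F'=\sum_{j\ge1}F_j\lambda^{-j}$. It is symmetric, and $F_1=\frac i2\sigma_3Q$. With $F=\I+F'$, the matrix
\[
A:=F^{-1}(UF-F_x)=i\lambda\sigma_3+QF'
\]
is diagonal. Put $B=F^{-1}(WF-F_t)$. The zero-curvature equation becomes $A_t-B_x+[A,B]=0$, so the off-diagonal part $B'$ of $B$ satisfies $B'_x=[A,B']$. The highest coefficient of $B'$ would then commute with $\sigma_3$. Hence $B'=0$ and $A_t=B_x$. The diagonal part of $FB=WF-F_t$ gives
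\[
B=-2i\lambda^2\sigma_3-i\sigma_3(Q^2+q_0^2)-2QF_1+O(\lambda^{-1})=-i(2\lambda^2+q_0^2)\sigma_3+O(\lambda^{-1}).
\]
Therefore $A\,dx+B\,dt-i\sigma_3\,d\vartheta$ is a closed diagonal form containing only negative powers of $\lambda$. Write it as $d\Delta$ with $\Delta(y_*)=0$. Then $\hat Y=Fe^\Delta P^{-1}$ is symmetric and satisfies \eqref{formal}.

The first equation in \eqref{formal} reads
\[
Q=Q_0-i[\sigma_3,Y_1],\qquad \partial_xY_j=i[\sigma_3,Y_{j+1}]+QY_j-Y_jQ_0 .
\]
This proves the last claim for $b=0$, and \eqref{nls} converts $t$-derivatives into $x$-derivatives.
\end{proof}

For $J\ge3$ let $Y^{[J]}=\I+\sum_{j=1}^J\hat Y_j\lambda^{-j}$. The next proposition is the key step.

\begin{prop}\label{p5}
There is a constant $C$ with the following property. For every large $R$ there is a symmetric Laurent polynomial $G(\lambda)$, independent of $(x,t)$, such that
\begin{equation}\label{key}
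\big\|\Phi G\Phi_0^{-1}-Y^{[J]}\big\|<CR^{1-J}\qquad\text{for }(x,t)\in K,\ |\lambda|=R .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: one value of $\lambda$.} On $K$, the truncation $Y^{[J]}$ satisfies \eqref{formal} up to errors $O(\lambda^{1-J})$. Hence $\Xi=P^{-1}(Y^{[J]})^{-1}\Phi$ satisfies
\[
d\Xi=(i\sigma_3\,d\vartheta+\eta)\,\Xi ,
\]
where the matrix one-form $\eta$ is $O(R^{1-J})$, uniformly on $K$ and on $|\lambda|=R$.

Fix $\lambda$ on the circle. The function $\im\vartheta$ is linear in $y=(x,t)$. Let $y_0$ maximize it over $K$. Choose the constant vector $g_1$ so that $\xi=e^{-i\vartheta}\,\Xi g_1$ equals $e_1=(1,0)^T$ at $y_0$. For $y\in K$, the segment $y_0+\tau(y-y_0)$, $0\le\tau\le1$, lies in $K$. Along it,
\[
\xi(\tau)=e_1+\int_0^\tau\diag\big(1,\,e^{-2i(\vartheta(\tau)-\vartheta(\tau'))}\big)\,\eta(\tau')\,\xi(\tau')\,d\tau' ,
\]
where $\eta(\tau')$ is the value of $\eta$ on the vector $y-y_0$. Since $\im\vartheta$ does not increase along the segment, the exponential has modulus at most one. Gronwall's inequality gives $\xi=e_1+O(R^{1-J})$ on $K$.

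Starting instead from a minimizer of $\im\vartheta$, we find in the same way a vector $g_2$ with $e^{i\vartheta}\,\Xi g_2=(0,1)^T+O(R^{1-J})$ on $K$. For $G_\lambda=(g_1,g_2)P^{-1}$ it follows that
\[
\Phi G_\lambda\Phi_0^{-1}=Y^{[J]}P\,\big[\Xi\,(g_1,g_2)\,e^{-i\vartheta\sigma_3}\big]P^{-1}=Y^{[J]}+O(R^{1-J}).
\]
The implied constant does not depend on $\lambda$ or $R$. This fixes $C$.

\emph{Step 2: selection.} Let $\mathcal C(\lambda)$ be the set of constant matrices $G$ for which \eqref{key} holds at $\lambda$ for all $(x,t)\in K$. It is nonempty by Step 1. It is convex, because $\Phi G\Phi_0^{-1}$ is linear in $G$. Since $K$ is compact, the set of pairs $(\lambda,G)$ with $G\in\mathcal C(\lambda)$ is open.

A partition of unity on the circle therefore gives a continuous function $G(\lambda)\in\mathcal C(\lambda)$. By the Weierstrass theorem we may take it to be a Laurent polynomial. As $\Phi$, $\Phi_0$ and $Y^{[J]}$ are symmetric, $G^\sharp$ also satisfies \eqref{key}. By convexity, so does $(G+G^\sharp)/2$.
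\end{proof}

We next turn polynomial matrices into breathers. Let $R>q_0$. A symmetric matrix polynomial $H(\lambda)$ is called \emph{admissible} if it has the following properties.
\begin{itemize}
\item $\det H\ne0$ on $|\lambda|=R$.
\item The zeros of $\det H$ in $|\lambda|<R$ are simple and avoid $\R\cup[-iq_0,iq_0]$. They are then of the form $\lambda_j=\lambda(k_j)$ and $\lambda_j^*$, with $k_j\in D$ and $j=1,\dots,L$.
\item Each $\ker H(\lambda_j)$ is spanned by a vector $P(k_j)(1,\beta_j)^T$.
\end{itemize}
We put $\varphi(H)=\sum_j\arg k_j$, with $\arg k_j\in(0,\pi)$.

\begin{prop}\label{p6}
\begin{itemize}
\item[(i)] A symmetric polynomial $H$ with $\det H\neq0$ on $|\lambda|=R$ is a limit of admissible polynomials of bounded degree.
\item[(ii)] Let $H$ be admissible and $\varphi=\varphi(H)$. There are a function $f=\sum_{j=1}^Lc_j/(k-k_j)$ and a matrix polynomial $T(x,t;\lambda)=\lambda^L\I+\cdots$ such that $T\Phi_0H^{-1}$ is analytic in $|\lambda|\le R$, and $T_x=\check UT-TU_0$. Here $\check U$ is the matrix $U$ for the potential $e^{2i\varphi}q[f]$.
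\end{itemize}
\end{prop}

\begin{proof}
(i) Symmetric polynomials of degree at most $d$, where $d\ge1$, form a real vector space. On it the discriminant of $\det H$ is a polynomial function. It is not identically zero, as $H=\diag(h,h^\sharp)$ with $h=\prod_{l=1}^d(\lambda-il)$ shows. So a small perturbation makes all zeros of $\det H$ simple. They are then nonreal, because $\det H=|H_{11}|^2+|H_{21}|^2\ge0$ on $\R$. A small real translation of $\lambda$ moves them off the imaginary axis. Finally, replace $H$ by $Hu$ with $u\in SU(2)$ near $\I$. This preserves the symmetry and the determinant, and it rotates the kernels by $u^{-1}$. For generic $u$, no kernel is spanned by the second column of the corresponding $P(k_j)$.

(ii) Define
\[
a(k)=e^{-i\varphi}\prod_{j=1}^L\frac{(k-k_j)(k+q_0^2/k_j^*)}{2k},\qquad \Lambda=P\diag(a,a^\sharp)P^{-1}.
\]
Substitution gives $a(-q_0^2/k)=a^\sharp(k)$. Hence $a+a^\sharp$ and $(a-a^\sharp)/\zeta$ are Laurent polynomials in $k$ that are invariant under $k\mapsto-q_0^2/k$, that is, polynomials in $\lambda$. Thus
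\[
\Lambda=\frac{a+a^\sharp}{2}\,\I+\frac{a-a^\sharp}{2i\zeta}\,U_0
\]
is a symmetric polynomial in $\lambda$. It commutes with $U_0$, and its leading term is $\lambda^Le^{-i\varphi\sigma_3}$. The zeros $k_j$ of $a$ are simple, so we may set
\[
c_j=-\beta_j\,a^\sharp(k_j)/a'(k_j).
\]
Let $Y$ be the rational matrix of Proposition \ref{p1}(iv) for these constants, where terms with $c_j=0$ are omitted from $f$. Put $T=e^{i\varphi\sigma_3}Y\Lambda$.

Write $Y\Phi_0P=Me^{i\vartheta\sigma_3}=(\Psi_1,\Psi_2)$. The residue condition says that $\Psi_2$ is analytic at $k_j$ and that $\operatorname{Res}_{k_j}\Psi_1=c_j\Psi_2(k_j)$. Therefore $T\Phi_0P=e^{i\varphi\sigma_3}(a\Psi_1,a^\sharp\Psi_2)$ is analytic at $k_j$, and
\[
T\Phi_0P\big|_{k=k_j}\begin{bmatrix}1\\ \beta_j\end{bmatrix}
=\big(a'(k_j)c_j+a^\sharp(k_j)\beta_j\big)\,e^{i\varphi\sigma_3}\Psi_2(k_j)=0 .
\]
The matrix $H^{-1}$ has a simple pole at $\lambda_j$, and the range of its residue is $\ker H(\lambda_j)$. So both $T$ and $T\Phi_0H^{-1}$ are analytic at $\lambda_j$. By symmetry they are analytic at $\lambda_j^*$ as well. Hence $T$ is a polynomial, with leading term $\lambda^L\I$. Its differential equation follows from $Y_x=UY-YU_0$ and $[\Lambda,U_0]=0$.
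\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Compact convex sets exhaust $\cO$, so it suffices to approximate $q$ in $C^s(K)$ for a given $s$. Take $J=2s+3$ and $\varepsilon=R^{1-J}$. All implied constants below are independent of $R$ and of $(x,t)\in K$.

\emph{Step 1: eigenvalues.} Write the loop of Proposition \ref{p5} as $G=\lambda^{-L_0}H_0$, with $H_0$ a polynomial and $L_0\ge0$. Since $\det\Phi=\det\Phi_0=1$, estimate \eqref{key} gives $\det G=1+O(1/R)$ on the circle. By the argument principle, $\det H_0$ has exactly $2L_0$ zeros in $|\lambda|<R$. By Proposition \ref{p6}(i) we may assume that $H_0$ is admissible.

\emph{Step 2: the phase.} Choose $k_0\in D$ with $|k_0|=q_0+1$ and $\varphi(H_0)+2\arg k_0\in\pi\mathbb Z$. Put
\[
b(\lambda)=(\lambda-\lambda(k_0))(\lambda-\lambda(k_0)^*),\qquad L=L_0+2,\qquad \tilde Y=\lambda^{-2}b\,Y^{[J]} .
\]
The coefficients of $b$ are bounded independently of $R$, so $\tilde Y=\I+O(1/\lambda)$ for $|\lambda|\ge R$. The determinant of $bH_0$ has the zeros of $\det H_0$ and, in addition, double zeros at $\lambda(k_0)$ and its conjugate. Let $H$ be an admissible polynomial sufficiently close to $bH_0$. Then $\det H$ has $2L$ zeros in the disk, $|e^{2i\varphi(H)}-1|\le1/R$, and
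\begin{equation}\label{E}
\Phi\,\lambda^{-L}H\,\Phi_0^{-1}=(\I+E)\tilde Y,\qquad \|E\|=O(\varepsilon)\quad\text{on }|\lambda|=R .
\end{equation}

\emph{Step 3: comparison.} Let $f$ and $T$ be given by Proposition \ref{p6}(ii), and put
\[
X=T\Phi_0H^{-1}\Phi^{-1},\qquad Z=\lambda^{-L}T\,\tilde Y^{-1}.
\]
Then $X$ is analytic for $|\lambda|\le R$, while $Z$ is analytic for $|\lambda|\ge R$ with $Z(\infty)=\I$. By \eqref{E}, $X+XE=Z$ on the circle.

Use the $L^2$ norm for normalized arc length. Let $\Pi_+$ and $\Pi_-$ be the orthogonal projections onto the nonnegative and the negative powers of $\lambda$. Then
\[
X=\I-\Pi_+(XE),\qquad Z-\I=\Pi_-(XE).
\]
For large $R$, the first equation gives $\|X\|_2=O(1)$. The second then gives $\|Z-\I\|_2=O(\varepsilon)$, so $\|\lambda^{-L}T-\tilde Y\|_2=O(\varepsilon)$. Consequently the coefficients of $\lambda^{-j}$ in $\lambda^{-L}T$ and in $\tilde Y$ differ by $O(R^j\varepsilon)$. This is $O(1/R)$ for $j\le2s+1$.

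These coefficients of $\tilde Y$ are bounded, and they agree with those of the formal series $\lambda^{-2}b\hat Y$. That series satisfies the first equation in \eqref{formal} for the potential $q$. The series $\lambda^{-L}T$ satisfies the same equation for the potential $e^{2i\varphi(H)}q[f]$. Proposition \ref{p4} now gives
\[
\big\|e^{2i\varphi(H)}q[f]-q\big\|_{C^s(K)}=O(1/R).
\]
By Step 2, $\|q[f]-q\|_{C^s(K)}=O(1/R)$ as well. Letting $R\to\infty$ finishes the proof.
\end{proof}

\begin{remark}
Some geometric condition on $\cO$ is necessary. Let $\cO$ be the plane with the slit $[-1,1]\times\{0\}$ removed. Put $q=0$ for $t\le0$. For $t>0$, let $q$ be the Schwartz-class solution with a nonzero initial value $u\in C_c^\infty(-1,1)$. Then $q$ is a smooth solution on $\cO$. The closed form $|q|^2dx-2\im(q^*q_x)\,dt$ has period $\pm\|u\|_{L^2}^2$ around the slit. This period vanishes for every solution on $\R^2$, so $q$ is not a limit of such solutions.
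\end{remark}

\subsection{Universal shielding on a prescribed domain}

The eigenvalues produced above depend on the target $q$. We now move them to a set chosen in advance. Let $\varrho$ be a probability measure whose support $S$ is an infinite compact subset of $D$. Examples are normalized area on a disk or an ellipse, however small, and normalized length on a segment. For each $N$, fix distinct points $k^{(N)}_1,\dots,k^{(N)}_N\in S$ whose empirical measures converge weakly to $\varrho$. Let $q_N$ be the $N$-breather with these eigenvalues and with norming constants $c_j^{(N)}$.

\begin{theorem}\label{thm3}
Let $q$ be any smooth solution of \eqref{nls} on a convex open set $\cO\subset\R^2$.
\begin{itemize}
\item[(i)] There are polynomials $p_l$ such that the gases $q[p_l^*\varrho]$ converge to $q$ in $C^\infty(\cO)$.
\item[(ii)] For every positive sequence $\omega_N\to\infty$ there are constants with $0<|c_j^{(N)}|\le\omega_N/N$ such that $q_N\to q$ in $C^\infty(\cO)$.
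\item[(iii)] The condition $\omega_N\to\infty$ is sharp. If $|c_j^{(N)}|\le C_0/N$, then $(q_N)$ is precompact in $C^\infty(\R^2)$, and each limit point is a gas $q[r\varrho]$ with $|r|\le C_0$. In particular, each limit point is real-analytic and tends to $q_0$ as $x\to-\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By Theorem \ref{thm2} we may assume that $q=q[f]$ with $f=\sum_jc_j/(k-k_j)$. Let $\Gamma\subset D$ enclose $S$ and all the $k_j$. By Proposition \ref{p1}(iii), it suffices to show that $f$ lies in the closure in $C(\Gamma)$ of the linear space $\{f_{p^*\varrho}:p\text{ a polynomial}\}$.

Let a measure $\nu$ on $\Gamma$ annihilate this space, and put $\psi(w)=\int_\Gamma(k-w)^{-1}d\nu(k)$. Then $\psi$ is analytic inside $\Gamma$, and $\int\psi\,p^*\,d\varrho=0$ for every polynomial $p$. By Runge's theorem, $\psi$ is a uniform limit of polynomials on $S$. Hence $\int|\psi|^2d\varrho=0$, so $\psi=0$ on $S$. Since $S$ has an accumulation point, $\psi\equiv0$ inside $\Gamma$. Thus $\int f\,d\nu=\sum_jc_j\psi(k_j)=0$, and the Hahn-Banach theorem gives the claim.

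(ii) Fix a metric on $C^\infty(\cO)$. By Proposition \ref{p2}, the breathers with constants $p_l(k_j^{(N)})^*/N$ converge to $q[p_l^*\varrho]$ as $N\to\infty$. Choose $N_1<N_2<\cdots$ so that, for all $N\ge N_l$, their distance from $q[p_l^*\varrho]$ is less than $1/l$ and $\omega_N>\max_S|p_l|$. Use these constants for $N_l\le N<N_{l+1}$. Any constant that vanishes can be replaced by a sufficiently small nonzero one, by Proposition \ref{p1}(iii).

(iii) The measures $\sum_jc_j^{(N)}\delta_{k_j^{(N)}}$ have total variation at most $C_0$. So every subsequence has a weakly convergent subsequence, and its limit $\mu$ satisfies $|\mu|\le C_0\varrho$. Propositions \ref{p2} and \ref{p1} complete the proof.
\end{proof}

\begin{remark}
The densities in (i) are finite linear combinations of the functions $n(k^*-s_1^*)^{n-1}$ in \eqref{dens}. Thus, by superposing these densities on one fixed disk, we can reproduce any solution to any accuracy on any bounded region of space-time. Examples are the Peregrine and Akhmediev breathers, cnoidal waves, and the zero solution, for which the gas cancels its own background.
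\end{remark}

\begin{remark}
The proofs remain valid for $q_0=0$. In that case $D=\C_+$, $P=\I$, $\lambda=\zeta=k/2$ and $\Lambda=\diag(a,a^\sharp)$. The second symmetry in RH problem \ref{RH1} is dropped, together with the poles at $0$, $-q_0^2/k_j$ and $-q_0^2/k_j^*$. Hence Theorems \ref{thm1}--\ref{thm3} also hold for the soliton gases of \cite{BGO1,BGO2}.
\end{remark}

\section{Conclusions and discussions}

We have determined the limits of $N$-breather solutions whose eigenvalues fill a given compact set. When the norming constants are $O(1/N)$, the limits are gases, and they are classified by the holomorphic moments of their spectral measures. Such a gas is a finite breather exactly when its Hankel matrix has finite rank. When the bound $O(1/N)$ is relaxed by any divergent factor, every smooth solution on a convex domain occurs as a limit. It follows that no observation of finite accuracy in a bounded region of space-time can locate the spectral domain of a gas, unless a bound on its density is known.

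The approximation is local, and our proof gives no useful estimate of how large the density must be for a given accuracy. Finding this cost is the natural next problem. It would also be interesting to characterize the nonconvex sets on which Theorem \ref{thm2} holds, and to extend the selection argument of Proposition \ref{p5} to other equations with a Zakharov-Shabat Lax pair.

\end{document}
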